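\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[The Boltzmann equation near equilibrium in bounded domains]{A direct proof of the perturbative theory for the Boltzmann equation in bounded domains}
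\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Briant's theorems on the cutoff Boltzmann equation near a Maxwellian, with specular reflections or Maxwellian diffusion at the wall. They assert existence, uniqueness, exponential decay, continuity and positivity in $L^\infty_{x,v}$ with a polynomial or stretched exponential weight. We work directly in that space and deduce the decay from a compactness property and a Liouville theorem. No earlier stability result is used, and one argument covers both boundary conditions and both kinds of weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a dilute gas confined in a bounded domain $\Omega\subset\R^3$. Its density $F(t,x,v)$ obeys the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0)=F_0,
\end{equation}
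where
\begin{gather*}
Q(f,g)=\frac12\iint_{\R^3\times\mathbb S^2}B\,\big[f'g'_*+g'f'_*-fg_*-gf_*\big]\,dv_*d\sigma,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{gather*}
Primes and stars indicate the velocity at which a function is evaluated.

Let $n(x)$ be the outward normal. The sign of $v\cdot n(x)$ divides $\Lambda=\partial\Omega\times\R^3$ into $\Lambda^+$, $\Lambda^-$ and the grazing set $\Lambda_0$. On $\Lambda^-$ we impose either specular reflections,
\begin{equation}\label{SR}
F(t,x,v)=F(t,x,\mathcal R_xv),\qquad \mathcal R_xv=v-2(v\cdot n(x))n(x),
\end{equation}
or Maxwellian diffusion,
\begin{equation}\label{MD}
F(t,x,v)=\mu(v)J_F(t,x),\qquad J_F(t,x)=c_\mu\int_{\R^3}F(t,x,v_*)\,(v_*\cdot n(x))_+\,dv_* .
\end{equation}
Here $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, and $c_\mu$ is fixed by $J_\mu=1$. Our subject is the stability of $\mu$ under perturbations that decay slowly in $v$.

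\subsection{Notations and assumptions}

We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $D=\partial_t+v\cdot\nabla_x$. The measure $dv_*d\sigma$ is omitted in integrals of the form $\iint B\cdots$, and radial functions are also viewed as functions of the speed. A domain is open and connected.

\medskip
\textbf{Assumptions on the collision kernel.} We take
\begin{equation}\label{kernel}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma,\qquad 0\le\gamma\le1,
\end{equation}
where $b(\cos\theta)$ is positive, continuous and bounded for $\theta\in(0,\pi)$. Any constant factor is included in $b$. We set $b_\infty=\sup b$ and $l_b=\int_{\mathbb S^2}b\,d\sigma$.

\medskip
\textbf{Function spaces.} The weight is
\begin{equation}\label{weights}
m=e^{\kappa|v|^\alpha}\quad(\kappa>0,\ 0<\alpha<2)\qquad\text{or}\qquad m=\langle v\rangle^k\quad\Big(k>1+\gamma+\frac{16\pi b_\infty}{l_b}\Big).
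\end{equation}
We put $w=1/m$. Since $l_b\le4\pi b_\infty$, we have $k>5+\gamma$, so $\langle v\rangle^{2+\gamma}w$ is integrable. The norm of $L^\infty_{x,v}(m)$ and its time-dependent versions are
$$\nm f=\sup_{x,v}m(v)|f(x,v)|,\qquad \nm f_z=\sup_te^{-zt}\nm{f(t)}\quad(z\in\R).$$
The symbol $\wto$ denotes weak-$*$ convergence in $L^\infty$ or $L^\infty(m)$.

\subsection{Goals, strategy and comparison with previous studies}

For Gaussian weights, stability was established by Guo \cite{Guo}, who proved decay in $L^2$ and transferred it to $L^\infty$. The specular case had been announced by Shizuta and Asano \cite{SA}. Esposito, Guo, Kim and Marra \cite{EGKM} made the diffusive case constructive. Kim and Lee \cite{KL} lowered the analyticity needed for specular reflections to $C^3$, by a triple Duhamel iteration.

The theorems we prove, with the weights \eqref{weights}, are due to Briant \cite{Bri}. His proof takes the Gaussian theory as given. It adapts the splitting of Gualdani, Mischler and Mouhot \cite{GMM} to obtain two coupled nonlinear equations, and it controls the diffusive wall by stochastic cycles and an auxiliary $L^1_vL^\infty_x$ theory. Briant and Guo \cite{BG} recovered the diffusive case within a study of Maxwell boundary conditions. Their $L^2$--$L^\infty$ step is lighter, but they keep the $L^2$ theory, the cycles and the coupled system. Recently Chang and Zhong \cite{CZ} replaced the cycles by a strict contraction property of the boundary flux. They apply it to Couette flow, still together with the $L^2$--$L^\infty$ method and a coupled system.

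Our goal is to remove these layers, the Gaussian theory included. The argument has three parts.
\begin{enumerate}
\item One radial computation shows that, at large velocities, the gain term is a fraction $\vartheta<1$ of the loss term. It also gives all the bilinear estimates.
\item Bounded sequences of approximate solutions of the linear equation are compact in $L^\infty_{x,v}(m)$. For specular reflections this rests on the fact that the Jacobian of the billiard is a non-zero polynomial in time on each flight.
\item A bounded linear solution defined for all negative times has Gaussian tails. The $H$-theorem then forces it to vanish if its conserved quantities do.
\end{enumerate}
The last two facts give a bound that is uniform in time, and such a bound implies exponential decay. The nonlinear equation is then solved by a single contraction. We need no spectral gap, no hypocoercivity estimate and no elliptic regularity.

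Several ingredients are borrowed. The radial computation is in the manner of Carleman \cite{Car}. The smallness of the gain term at large velocities underlies \cite{GMM,Cao}, and the sharp velocity cutoff is that of \cite{Caf,DL}. Lemma~\ref{lem:E} is the flux contraction of \cite{CZ}. The velocity lemma and the set $\fD$ come from \cite{Guo,Kim,EGKM}. Compactness from two successive collisions goes back to Vidav \cite{Vid}. Evaluating a Jacobian at a complex time is a standard device for Gaussian beams \cite{Ral}. The classification of local Maxwellians is classical \cite{Des}, and Guo uses it in a contradiction argument in $L^2$. Deriving an estimate from a Liouville theorem follows Simon's proof of the Schauder estimates \cite{Sim}, and the passage from boundedness to decay is Perron's. What is proposed here is their combination into a proof that takes place in $L^\infty_{x,v}(m)$. Everything is proved below except for textbook facts.

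\subsection{Organisation of the article}

Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} treats the collision operator and the damped transport equation. Section~\ref{sec:linear} proves the decay for the linear equation, and Section~\ref{sec:full} deals with the nonlinear one.

\section{Main results}\label{sec:main}

\subsection{Background on the perturbed Boltzmann equation}

\textbf{The linear operator.} With $F=\mu+f$, equation \eqref{BE} becomes
\begin{equation}\label{PBE}
Df=Lf+Q(f,f),\qquad L=K-\nu,
\end{equation}
with the same boundary condition, where
$$\nu=\iint B\mu_*,\qquad Kf=\iint B\,\big[\mu'_*f'+\mu'f'_*-\mu f_*\big].$$
The function $\nu$ is radial and continuous, $\nu_0=\inf\nu$ is positive, and $\nu\sim l_b|v|^\gamma$ at infinity.

We use the following classical facts \cite{CIP}. The exchange of pre- and post-collisional variables preserves the measure $B\,dv\,dv_*d\sigma$. The function $Q(f,g)$ is orthogonal to $1$, $v$ and $|v|^2$. If $f=\mu h$, then
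\begin{equation}\label{H}
-\int_{\R^3}\frac{fLf}\mu\,dv=\cH(f):=\frac14\int_{\R^3}\iint B\mu\mu_*\,(h'+h'_*-h-h_*)^2\,dv .
\end{equation}
Finally, $\cH(f)=0$ exactly when $h$ is a linear combination of $1$, $v$ and $|v|^2$.

\medskip
\textbf{Conservation laws.} For Maxwellian diffusion, let $\cI$ be the space of constants. For specular reflections, let $\cI$ consist of the functions
$$a+u(x)\cdot v+c|v|^2,\qquad u(x)=u_0+\omega\times x,\quad u\cdot n=0\text{ on }\partial\Omega,$$
with constant $a,c,u_0,\omega$. We write $f\perp\cI$ if $\int_{\Omega\times\R^3}f\phi=0$ for all $\phi\in\cI$.

Integrating $\operatorname{div}(x_iu)=u_i$ shows that such a field $u$ has mean zero, so it is a rotation about an axis through the barycentre. Thus $f\perp\cI$ means that $f$ has zero mass and, in the specular case, zero energy and zero angular momentum about every axis of symmetry. These are the conditions that define the spaces MD and SR of \cite{Bri}.

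\subsection{Main theorems}

Solutions are understood in the sense of distributions, and the boundary condition holds for their traces.

\begin{defi}\label{def:convex}
A bounded domain is $C^3$ and strictly convex if $\Omega=\{\xi<0\}$, where $\xi\in C^3(\R^3)$, $\nabla\xi\neq0$ on $\partial\Omega$, and $\nabla^2\xi\ge c_\xi\,\mathrm{Id}$ on $\Ob$ for some $c_\xi>0$.
\end{defi}

\begin{theorem}\label{th:SR}
Let $\Omega$ be a bounded, $C^3$, strictly convex domain, and assume \eqref{kernel} and \eqref{weights}. There are $\eta_0,C_0,\lambda_0>0$ with the following property. If $f_0\perp\cI$ and $\nm{f_0}\le\eta_0$, then \eqref{BE}, \eqref{SR} has a global solution $F=\mu+f$ with $F_0=\mu+f_0$, and:
\begin{enumerate}
\item $f(t)\perp\cI$ and $\nm{f(t)}\le C_0e^{-\lambda_0t}\nm{f_0}$ for all $t\ge0$;
\item it is the only solution that is bounded in $L^\infty_{x,v}(m)$ on bounded time intervals;
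\item if $F_0$ is continuous on $(\Ob\times\R^3)\setminus\Lambda_0$ and satisfies the boundary condition, then $F$ is continuous on $[0,\infty)\times((\Ob\times\R^3)\setminus\Lambda_0)$;
\item if $F_0\ge0$, then $F\ge0$.
\end{enumerate}
\end{theorem}

In a general domain, put $t_b(x,v)=\inf\{s>0:x-sv\notin\Omega\}$, $x_b=x-t_bv$, and
$$\fD=\Lambda_0\cup\{(x,v)\in\Ob\times\R^3:\ v\neq0,\ (x_b,v)\in\Lambda_0\}.$$
This is the discontinuity set of \cite{Bri}, because $t_b(x,v)>0$ implies $t_b(x_b,-v)>0$. In a strictly convex domain $\fD=\Lambda_0$.

\begin{theorem}\label{th:MD}
Let $\Omega$ be a bounded $C^1$ domain, and assume \eqref{kernel} and \eqref{weights}. Then the statement of Theorem~\ref{th:SR} holds for the Maxwellian diffusion \eqref{MD}, the continuity of $F$ in \textup{(3)} being on $[0,\infty)\times((\Ob\times\R^3)\setminus\fD)$.
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{Bri}, with the same threshold on $k$.
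\begin{itemize}
\item The domain need not be analytic in Theorem~\ref{th:SR}. Uniqueness holds without any smallness of the competing solution, and positivity does not depend on continuity.
\item Our constants come from a compactness argument and are not explicit. In the diffusive case, \cite{Bri} inherits explicit constants from \cite{EGKM}. Remark~\ref{rem:explicit} makes the same transfer in a few lines.
\end{itemize}
\end{remark}

\section{Preliminaries: collisions and damped transport}\label{sec:prelim}

\subsection{The collision operator at large velocities}

For $q=q(v)\ge0$ define
$$\ell(q)=\limsup_{|v|\to\infty}\frac{q(v)}{\nu(v)w(v)}.$$
Let $\vartheta=16\pi b_\infty/(l_b(k-1-\gamma))$ for a polynomial weight and $\vartheta=0$ for a stretched exponential. By \eqref{weights}, $\vartheta<1$.

Let $r_+\ge r_-$ be the two speeds $|v'|,|v'_*|$. For a continuous radial function $\psi$ with $0\le\psi\le Cw$, set
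$$G_\psi=\iint B\,w(r_+)\psi(r_-),\qquad q_\psi=G_\psi+w\iint B\psi_*,\qquad p=\iint B\,\big[\mu'_*w'+\mu'w'_*+\mu w_*\big].$$

\begin{lemma}\label{lem:coll}
The functions $p$ and $q_\psi$ are radial and continuous, and
$$\ell(p)\le\vartheta,\qquad \ell(q_\psi)\le2\int_{\R^3}\psi .$$
If $w$ is replaced by $\mu^{3/4}$, then $p$ is still continuous and $\ell(p)=0$.
\end{lemma}

In particular $q_w\le C_Q\nu w$ for some $C_Q$. Directly from the definitions,
\begin{equation}\label{bounds}
|Kf|\le\nm fp,\qquad |Q(f,g)|\le C_Q\nm f\nm g\nu w,\qquad |Q(f,f)|\le\nm fq_\psi\ \text{ if }|f|\le\psi .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:coll}]
\textbf{Step 1: The weights.} For $a\ge a_*\ge0$ and $s^2=a^2+a_*^2$ we have
\begin{equation}\label{Z}
w(a)\le Z(a_*)\,w(s),
\end{equation}
with $Z=2^{k/2}$ for a polynomial and $Z=w^{1-2^{\alpha/2}}$ for a stretched exponential. In the second case we used that $s^\alpha-a^\alpha$ decreases with $a$. In both cases $Zw$ is bounded and integrable. By conservation of energy,
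\begin{equation}\label{dom}
w'w'_*\le Cw_* .
\end{equation}
Dominated convergence, in the variable $v_*-v$, now gives the continuity.

\medskip
\textbf{Step 2: A radial formula.} We have $G_\psi\le b_\infty G$, where $G$ is defined like $G_\psi$ with $b=1$. Put $a=|v|$, $a_*=|v_*|$ and $s^2=a^2+a_*^2$. When $\sigma$ is uniform on $\mathbb S^2$,
$$|v'|^2=\tfrac12s^2+\tfrac12|v-v_*|\,(v+v_*)\cdot\sigma$$
is uniform on a subinterval of $[0,s^2]$ of length $|v-v_*||v+v_*|$. Exchanging pre- and post-collisional variables, we get for every $\varphi\ge0$
$$\int_{\R^3}G(v)\varphi(|v|^2)\,dv\le8\pi\int_{a\ge a_*}w(a)\psi(a_*)\frac{|v-v_*|^{\gamma-1}}{|v+v_*|}\Big(\int_0^{s^2}\varphi\Big)dv\,dv_* .$$

The mean of the fraction over the direction of $v_*$ is at most $a^{\gamma-2}$. For $\gamma=1$ it equals $1/a$, by Newton's theorem. For $\gamma=0$ it equals
$$\frac12\int_{-1}^1\frac{dy}{\sqrt{s^4-4a^2a_*^2y^2}}=\frac{\arctan(a_*/a)}{aa_*}\le\frac1{a^2}.$$
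H\"older's inequality gives the intermediate cases.

On the left, use polar coordinates $dv=2\pi r\,d(r^2)$. On the right, change the variable $a$ to $s$. Since $\varphi$ is arbitrary, we obtain
\begin{gather*}
rG(r)\le16\pi\int_r^\infty s^\gamma w(s)Y(s)\,ds,\\
Y(s)=\int_{a_*\le s/\sqrt2}\frac{w(a)}{w(s)}\Big(\frac sa\Big)^{1-\gamma}\psi(v_*)\,dv_*,\qquad a=\sqrt{s^2-a_*^2}.
\end{gather*}
This holds for almost every $r>0$, hence for all $r>0$ by continuity.

\medskip
\textbf{Step 3: The limit.} The integrand of $Y$ is at most $\sqrt2Z\psi$, and it tends to $\psi$ as $s\to\infty$. So $Y(s)\to\int\psi$. Moreover,
$$\frac1{r^{1+\gamma}w(r)}\int_r^\infty s^\gamma w(s)\,ds$$
tends to $1/(k-1-\gamma)$ for a polynomial and to $0$ otherwise. Hence $\ell(G_\psi)\le\vartheta\int\psi$. Since $\nu^{-1}\iint B\psi_*\to\int\psi$, the bound on $q_\psi$ follows.

Next,
$$p=G_\mu+\iint B\,\mu(r_+)w(r_-)+\mu\iint Bw_* .$$
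As $r_+\ge|v|/\sqrt2$ and $\mu/w\to0$, the last two terms are $o(q_w)$. Thus $\ell(p)\le\vartheta$.

For $w=\mu^{3/4}$, \eqref{Z} holds with $Z=w(0)/w$, so $Zw$ is bounded and $Z\mu$ is integrable. Then $Y$ is bounded for $\psi=\mu$, and $\ell(G_\mu)=0$. Since $\mu(r_+)w(r_-)\le w(r_+)\mu(r_-)$, we get $\ell(p)=0$.
\end{proof}

We shall also write $K$ in the variable $y=v_*-v$. With $y_1=(y+|y|\sigma)/2$, $y_2=(y-|y|\sigma)/2$ and $y_3=y$,
\begin{equation}\label{Ky}
Kf(v)=\sum_{i=1}^3\iint k_i(v,y,\sigma)\,(mf)(v+y_i)\,dy\,d\sigma .
\end{equation}
Each $k_i$ is continuous in $v$, and $|k_i|\le C|y|^\gamma w(v+y)$ by \eqref{dom}. For fixed $\sigma$, the Jacobian of $y\mapsto y_i$ is $(1\pm\sigma\cdot y/|y|)/8$ or $1$. It is therefore non-zero almost everywhere.

\subsection{The characteristics}

For $(x,v)\notin\Lambda_0$ we define the backward trajectory $(X_s,V_s)$ and its lifetime $\tau$.
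\begin{itemize}
\item For Maxwellian diffusion, $(X_s,V_s)=(x-sv,v)$ and $\tau=t_b(x,v)$.
\item For specular reflections, $(X_s,V_s)$ is the backward billiard trajectory, taken right-continuous in $s$, and $\tau=\infty$.
\end{itemize}
In both cases $|V_s|=|v|$.

\begin{lemma}\label{lem:geo}
\textup{(i)} For every $x\in\Ob$, almost every $v$ satisfies $(x,v)\notin\fD$. The function $\tau$, with values in $[0,\infty]$, is continuous at every point outside $\fD$.

\textup{(ii)} Let $(x,v)\notin\fD$. The trajectory is well defined and stays outside $\fD$ for $s<\tau$. For all $s\in(0,\tau)$ outside a locally finite set, $(X_s,V_s)$ is a $C^2$ function of $(s,x,v)$ near the given point, and $\det\partial_vX_s\neq0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
If $(x,v)\in\fD\setminus\Lambda_0$, then $v/|v|$ is a critical value of the $C^1$ map $y\mapsto(x-y)/|x-y|$ from $\partial\Omega\setminus\{x\}$ to $\mathbb S^2$. By Sard's theorem these values form a null set. Outside $\fD$, the segment $[x,x_b]$ meets $\partial\Omega$ only at its ends, and transversally, so $t_b$ is continuous there. This proves (i).

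For Maxwellian diffusion (ii) is clear, since $\partial_vX_s=-s\,\mathrm{Id}$. Consider specular reflections, with $v\neq0$.

\medskip
\textbf{Step 1: The rebounds.} The function
$$\zeta=(v\cdot\nabla\xi)^2-2\xi\,\nabla^2\xi(v,v)$$
is positive off $\Lambda_0$ and is unchanged by reflections. It satisfies
$$|v\cdot\nabla_x\zeta|=2|\xi\,\nabla^3\xi(v,v,v)|\le C|v|\zeta .$$
So on a bounded time interval, $|V\cdot\nabla\xi|$ is bounded below at the rebounds. By Taylor's formula, a flight between two rebounds lasts at least $c|V\cdot\nabla\xi|/|v|^2$. The rebounds are therefore transversal and locally finite in number.

By the implicit function theorem, their times and positions are $C^2$ functions of $(x,v)$, up to the boundary. The same holds for $(X_s,V_s)$ when $s$ is not a rebound time.

\medskip
\textbf{Step 2: The Jacobian.} Fix $x$, and let $M=\partial_vX_s$ and $N=\partial_vV_s$. The broken line from $x$ to $X_s$ has length $s|v|$. When this length is differentiated in $v_j$, the rebound points contribute nothing, by the law of reflection. Hence
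$$sv_j=-V_s\cdot\partial_{v_j}X_s .$$
Differentiating in $v_i$ shows that $N^TM$ is symmetric, and so
$$(M+iN)^*(M+iN)=M^TM+N^TN .$$
Following the trajectory in the opposite direction recovers $v$ as a $C^1$ function of $(X_s,V_s)$. Thus $M$ and $N$ have no common null vector, and $M+iN$ is invertible.

During the flight containing $s$, we have $\det\partial_vX_{s+y}=\det(M-yN)$. This polynomial in $y$ does not vanish at $y=-i$. It therefore has at most three zeros.
\end{proof}

\subsection{The damped transport equation}

We work with Borel functions defined at every point of $(-\infty,T]\times\Ob\times\R^3$. Values on $\Lambda_0$ play no role. For the initial datum we choose a representative whose supremum norm equals its essential norm. Define
\begin{gather*}
\cS_0f_0=\one_{0\le t<\tau}\,e^{-\nu t}f_0(X_t,V_t),\qquad \cT_0h=\int_0^\tau e^{-\nu s}h(t-s,X_s,V_s)\,ds,\\
\cP f=e^{-\nu\tau}\mu(v)J_f(t-\tau,X_\tau),
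\end{gather*}
with $\cP f=0$ where $\tau=\infty$, and with all three equal to zero on $\Lambda_0$.

Extend $f$ and $h$ by zero to $t<0$. The problem $Df+\nu f=h$, $f(0)=f_0$, with either boundary condition, then reads
\begin{equation}\label{mild}
f=\cS_0f_0+\cT_0h+\cP f .
\end{equation}
Equivalently, $f$ is absolutely continuous and solves the equation along each backward trajectory, and it ends on the value given by the initial or the boundary condition.

As usual \cite{CIP}, the bounded distributional solutions are those that satisfy \eqref{mild} almost everywhere, in the interior and on $\Lambda^+$. The three operators respect these null sets. The estimates of this section thus also hold with essential suprema, which we use only for uniqueness.

\begin{lemma}\label{lem:E}
Let $z\ge-\nu_0/2$ and $\nm u_z<\infty$. Then $\nm{\cP^ju}_z\to0$, and $\cE u=\sum_{j\ge0}\cP^ju$ is the only solution of $f=u+\cP f$ with $\nm f_z<\infty$. Moreover, if $|J_u|\le Ae^{zt}$, then
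$$|\cE u-u|\le CAe^{zt}\mu,$$
where $C$ does not depend on $z$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:E}]
For specular reflections $\cP=0$. For Maxwellian diffusion, consider
$$x\longmapsto c_\mu\int e^{-\nu_0\tau(x,v)/2}\mu(v)(v\cdot n(x))_+\,dv .$$
This function is continuous on $\partial\Omega$ by Lemma~\ref{lem:geo}(i). It is smaller than $1$, because $\tau>0$ on $\Lambda^+$. Let $\rho<1$ be its maximum.

If $|J_u|\le Ae^{zt}$, then $|\cP u|\le Ae^{zt}e^{-\nu_0\tau/2}\mu$, so $|J_{\cP u}|\le\rho Ae^{zt}$. By induction $|\cP^ju|\le\rho^{j-1}Ae^{zt}\mu$ for $j\ge1$. All the claims follow.
\end{proof}

The solution of \eqref{mild} is thus $f=\cS f_0+\cT h$, where $\cS=\cE\cS_0$ and $\cT=\cE\cT_0$. These operators preserve positivity, and $\cT$ commutes with time translations.

For a radial $q\ge0$ we have $\cT_0(e^{zt}q)\le e^{zt}q/(\nu+z)$. Lemma~\ref{lem:E} then gives the basic estimate
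\begin{equation}\label{T}
\cT(e^{zt}q)\le e^{zt}\Big(\frac q{\nu+z}+C\mu\int_{\R^3}\frac{|v_*|\,q_*}{\nu_*+z}\,dv_*\Big),\qquad z\ge-\nu_0/2 .
\end{equation}
For the same $z$ we get
\begin{equation}\label{ST}
\nm{\cS f_0}_z\le C\nm{f_0},\qquad \nm{\cT h}_z\le C\nm{h/\nu}_z .
\end{equation}

\begin{cor}\label{cor:T}
Let $q\ge0$ be radial and continuous, with $\ell(q)<1$.

\textup{(a)} For $z$ large, $\nm{\cT(e^{zt}q)}_z<1$. Consequently, suppose that $u$ vanishes for $t<0$, that $\nm u_0<\infty$, and that $|u|\le\cT|h|$ with $|h(t)|\le\nm{u(t)}q$. Then $u=0$.

\textup{(b)} There is $\lambda_*\in(0,\nu_0/2]$ such that, for $R$ large, $\nm{\cT(e^{zt}q\one_{|v|>R})}_z<1$ for $z=0$ and $z=-\lambda_*$.

Both statements remain true for $w=\mu^{3/4}$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
Fix $\ell(q)<\beta<1$. In (a), we have $q\le\beta(\nu+z)w$ everywhere once $z$ is large. In (b), we have $q\le\beta(\nu-\lambda_*)w$ for $|v|>R$, if $\lambda_*$ is small and $R$ is large. The integral in \eqref{T} tends to zero as $z\to\infty$, respectively as $R\to\infty$. Since $\mu\le Cw$, both bounds follow.

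For the consequence in (a), note that $|h|\le\nm u_ze^{zt}q$. Hence $\nm u_z\le\nm{\cT(e^{zt}q)}_z\nm u_z$, which forces $u=0$.
\end{proof}

Finally we recall Green's formula. Let $u$ be absolutely continuous along the flights, and let $\langle v\rangle|u|+|Du|$ be bounded by an integrable function of $v$. Then, in integrated form,
\begin{equation}\label{Green}
\frac d{dt}\int_{\Omega\times\R^3}u+\int_\Lambda u\,v\cdot n\,dS\,dv=\int_{\Omega\times\R^3}Du .
\end{equation}

\section{Decay for the full linear part}\label{sec:linear}

We now study $Df=Lf+g$, that is,
\begin{equation}\label{lin}
f=\cS f_0+\cT(Kf+g).
\end{equation}
By \eqref{bounds} and Corollary~\ref{cor:T}(a) with $q=p$, the operator $\cT K$ is a contraction for $\nm\cdot_z$ when $z$ is large. So if $\nm{f_0}$ and $\nm{g/\nu}_0$ are finite, \eqref{lin} has a unique solution that is bounded on bounded time intervals.

If $f_0\perp\cI$ and $g(t)\perp\cI$ for all $t$, then $f(t)\perp\cI$ for all $t$. To see this, apply \eqref{Green} to $u=\phi f$ with $\phi\in\cI$. We have $D\phi=0$, and the boundary term vanishes by the boundary condition. In the specular case one first multiplies $\phi$ by a radial cutoff in $v$, and then removes the cutoff by dominated convergence.

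Write $K_>=\one_{|v|>R}K$ and $K_\le=K-K_>$. By Corollary~\ref{cor:T}(b) we can fix $\lambda_*$ and $R$ so that $\cT K_>$ is a strict contraction for three norms: $\nm\cdot_0$, $\nm\cdot_{-\lambda_*}$, and the norm $\nm\cdot_0$ built on $w=\mu^{3/4}$.

In the next two subsections time ranges over $(-\infty,0]$. There, a sequence that is bounded for $\nm\cdot_0$ converges for $\nm\cdot_{-\lambda_*}$ exactly when it converges for $\nm\cdot$ locally uniformly in time. An \emph{ancient solution} is a function $f$ with $\nm f_0<\infty$ and $f=\cT Kf$.

\subsection{Compactness}

\begin{lemma}\label{lem:pull}
Let $g_n\wto0$ be uniformly bounded Borel functions on $\R^d$, let $\chi_n\to\chi$ in $L^1(\R^d)$, and let $\Psi_n:\R^d\to\R^d$ be Borel maps. Suppose that almost every point of $\{\chi\neq0\}$ has a neighbourhood on which $\Psi_n$ converges in $C^1$ to a map with non-vanishing Jacobian. Then $\int\chi_n\,g_n\circ\Psi_n\to0$.
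\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pull}]
By density and linearity, we may assume that $\chi_n=\chi$ is continuous and supported in a small ball on which the $\Psi_n$, for $n$ large, and their limit are diffeomorphisms. The integral then equals
$$\int g_n\;\big(\chi/|\det\nabla\Psi_n|\big)\circ\Psi_n^{-1}.$$
The second factor converges in $L^1$, so the integral tends to zero.
\end{proof}

\begin{prop}\label{prop:compact}
Suppose that $\nm{f_n}_0$ is bounded and $\nm{f_n-\cT Kf_n}_0\to0$.

\textup{(i)} If $f_n\wto0$, then $\nm{f_n}_{-\lambda_*}\to0$.

\textup{(ii)} In general, a subsequence converges for $\nm\cdot_{-\lambda_*}$ to an ancient solution.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Part (ii) follows from (i). Extract a weak-$*$ convergent subsequence. Applied to differences of its terms, (i) shows that it is a Cauchy sequence for $\nm\cdot_{-\lambda_*}$, and $\cT K$ is continuous for this norm.

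We prove (i). Set $u_n=\cT_0Kf_n$, which is bounded for $\nm\cdot_0$. Let $(t_n,x_n)\to(t,x)$ be any convergent sequence in $(-\infty,0]\times\Ob$.

\medskip
\textbf{Step 1: $u_n(t_n,x_n,\cdot)\wto0$.} Let $\varphi\in C_c(\R^3)$. By \eqref{Ky}, $\int\varphi\,u_n(t_n,x_n,v)\,dv$ is the sum over $i$, and the integral over $\sigma$, of
$$\int\chi_n\;(mf_n)\circ\Psi_n\;ds\,dv\,dy,$$
where
\begin{align*}
\Psi_n(s,v,y)&=\big(t_n-s,\ X_s(x_n,v),\ V_s(x_n,v)+y_i\big),\\
\chi_n(s,v,y)&=\varphi(v)\,\one_{0<s<\tau(x_n,v)}\,e^{-\nu(v)s}\,k_i\big(V_s(x_n,v),y,\sigma\big).
\end{align*}
By Lemma~\ref{lem:geo}, $\chi_n$ converges almost everywhere. It is dominated by $C|\varphi(v)|e^{-\nu_0s}|y|^\gamma\sup_{|V|=|v|}w(V+y)$, so it converges in $L^1$.

By the same lemma, $\Psi_n$ converges in $C^1$ near almost every point with $0<s<\tau(x,v)$. The Jacobian matrix of the limit is block triangular, and its determinant is
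$$-\det\partial_vX_s\,\det\partial_yy_i\neq0\quad\text{almost everywhere}.$$
Lemma~\ref{lem:pull} and dominated convergence in $\sigma$ give the claim.

\medskip
\textbf{Step 2: $Kf_n\to0$ uniformly on compact sets.} When $x_n\in\partial\Omega$, Step~1 gives $J_{u_n}(t_n,x_n)\to0$. The sequence $(t_n,x_n)$ being arbitrary, the bounded functions $J_{u_n}$ tend to zero locally uniformly. By Lemma~\ref{lem:E}, $\nm{\cE u_n-u_n}_{-\lambda_*}\to0$.

Since $\nm{f_n-\cE u_n}_0\to0$, it follows that $f_n(t_n,x_n,\cdot)\wto0$ for every convergent sequence $(t_n,x_n)$. Now let $v_n\to v$. By \eqref{Ky} and Lemma~\ref{lem:pull}, applied to the maps $y\mapsto v_n+y_i$, we get $Kf_n(t_n,x_n,v_n)\to0$.

\medskip
\textbf{Step 3: Conclusion.} Step~2 gives $\nm{K_\le f_n}_{-\lambda_*}\to0$. By \eqref{ST}, $f_n-\cT K_>f_n$ then tends to zero for $\nm\cdot_{-\lambda_*}$. As $\cT K_>$ is a strict contraction for this norm, $\nm{f_n}_{-\lambda_*}\to0$.
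\end{proof}

\subsection{A Liouville theorem}

\begin{prop}\label{prop:liouville}
An ancient solution with $f(t)\perp\cI$ for all $t\le0$ is identically zero.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:liouville}]
\textbf{Step 1: Gaussian tails.} We have
$$f=\sum_{j\ge0}(\cT K_>)^j\,\cT K_\le f .$$
The function $K_\le f$ is bounded and compactly supported in $v$. So the series also converges in the norm built on $\mu^{3/4}$, and $|f|\le C\mu^{3/4}$.

\medskip
\textbf{Step 2: Dissipation.} The quantity $E(t)=\int_{\Omega\times\R^3}f^2/\mu$ is therefore bounded, and \eqref{Green} applies to $f^2/\mu$. The boundary term vanishes for specular reflections. For Maxwellian diffusion it equals
$$\int_{\partial\Omega}\Big(\int\frac{f^2}\mu(v\cdot n)_+\,dv-\frac{J_f^2}{c_\mu}\Big)dS,$$
which is non-negative by the Cauchy--Schwarz inequality. By \eqref{H}, $E$ is non-increasing and $\int_{-\infty}^0\int_\Omega\cH(f)<\infty$.

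By Proposition~\ref{prop:compact}(ii), a sequence of translates $f(\cdot-n_j)$, with $n_j\to\infty$, converges to an ancient solution $\bar f$. It satisfies $\bar f(t)\perp\cI$, and by Fatou's lemma $\cH(\bar f)=0$ for almost every $(t,x)$.

\medskip
\textbf{Step 3: Rigidity.} Hence $\bar f=\mu h$ almost everywhere, where $h=a+u\cdot v+c|v|^2$ and $a,u,c$ are bounded functions of $(t,x)$. Then $L\bar f=0$, so $Dh=0$. In the sense of distributions this means
$$\partial_ta=0,\qquad \partial_tu+\nabla a=0,\qquad 2\delta_{ij}\partial_tc+\partial_iu_j+\partial_ju_i=0,\qquad \nabla c=0 .$$
The first two equations give $\partial_t^2u=0$. Since $u$ is bounded on $(-\infty,0]$, we get $\partial_tu=0$, and $a$ is constant. In the same way $\partial_t^2c=0$, so $c$ is constant. The third equation then says that $u=u_0+\omega\times x$.

The traces of $\bar f$ and $\mu h$ agree almost everywhere, so $\mu h$ satisfies the boundary condition. For specular reflections this gives $u\cdot n=0$. For Maxwellian diffusion, $h$ must be independent of $v$ on $\Lambda^-$. Then $c=0$ and the affine field $u$ vanishes on $\partial\Omega$, hence everywhere. In both cases $h\in\cI$. Since $\bar f\perp\cI$, we find $\int\mu h^2=0$, so $\bar f=0$ almost everywhere.

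\medskip
\textbf{Step 4: Conclusion.} Proposition~\ref{prop:compact}(i) now gives $\nm{f(-n_j)}\to0$. By Step~1 and dominated convergence, $E(-n_j)\to0$. As $E$ is non-increasing, $E\equiv0$, so $f=0$ almost everywhere. Finally, Proposition~\ref{prop:compact}(i) applied to the constant sequence $f$ shows that $f=0$ everywhere.
\end{proof}

\subsection{Exponential decay}

\begin{prop}\label{prop:decay}
There are $C_1\ge1$ and $\lambda_0>0$ such that, if $f_0\perp\cI$ and $g(t)\perp\cI$ for all $t\ge0$, the solution of \eqref{lin} satisfies
$$\nm f_{-\lambda_0}\le C_1\big(\nm{f_0}+\nm{g/\nu}_{-\lambda_0}\big).$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
\textbf{Step 1: A uniform bound.} We claim that, with norms taken over $[0,T]$,
\begin{equation}\label{unif}
\nm f_0\le C_*\big(\nm{f_0}+\nm{g/\nu}_0\big),
\end{equation}
where $C_*\ge1$ does not depend on $T$.

Otherwise there are solutions $f_n$ on intervals $[0,T_n]$, with $f_n(t)\perp\cI$ and $\nm{f_n}_0=1$, for which the bracket in \eqref{unif} tends to zero. Choose $t_n$ with $\nm{f_n(t_n)}\ge1/2$, and recall that $f_n=0$ for $t<0$. By \eqref{ST}, the translates $f_n(\cdot+t_n)$ satisfy the assumptions of Proposition~\ref{prop:compact}. A subsequence converges to an ancient solution that is orthogonal to $\cI$ and has norm at least $1/2$ at time $0$. This contradicts Proposition~\ref{prop:liouville}.

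\medskip
\textbf{Step 2: Decay.} The function $e^{\lambda t}f$ solves \eqref{lin} with the source $e^{\lambda t}(g+\lambda f)$, which is orthogonal to $\cI$. By \eqref{unif}, on $[0,T]$,
$$\nm f_{-\lambda}\le C_*\Big(\nm{f_0}+\nm{g/\nu}_{-\lambda}+\frac\lambda{\nu_0}\nm f_{-\lambda}\Big).$$
Take $\lambda=\lambda_0=\nu_0/(2C_*)$ and $C_1=2C_*$, and let $T\to\infty$.
\end{proof}

\begin{remark}\label{rem:explicit}
The following observation is not used in the proofs. Suppose that the decay of the homogeneous linear equation is known with explicit constants for a Gaussian weight, as in \cite{EGKM}. Then $C_*$ can be computed from those constants, by the splitting of \cite{Caf,DL}.

Solve $f_1=\cS f_0+\cT(K_>f_1+g)$. By the choice of $R$, $\nm{f_1}_0\le C(\nm{f_0}+\nm{g/\nu}_0)$. The difference $f_2=f-f_1$ solves \eqref{lin} with zero datum and with the source $K_\le f_1$, which is compactly supported in $v$.

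Let $\Pi$ be the orthogonal projection, in $L^2_{x,v}(\mu^{-1/2})$, onto the space $\mu\cI$ of stationary solutions. Then $\Pi f_2=-\Pi f_1$. Duhamel's formula and the Gaussian estimate give $\nm{(\mathrm{Id}-\Pi)f_2}_0\le C\nm{f_1}_0$. This is \eqref{unif}.
\end{remark}

\section{Cauchy theory for the full Boltzmann equation}\label{sec:full}

We prove Theorems~\ref{th:SR} and~\ref{th:MD} together, with
$$C_0=2C_1,\qquad \eta_0=\frac{1-\vartheta}{8C_1^2C_Q}.$$

\subsection{Existence and exponential decay}

To each $f$ in the ball $\nm f_{-\lambda_0}\le2C_1\nm{f_0}$ associate the solution of \eqref{lin} with source $Q(f,f)$. This source is orthogonal to $\cI$. By \eqref{bounds} and Proposition~\ref{prop:decay}, the image has norm at most
$$C_1\nm{f_0}+4C_1^3C_Q\nm{f_0}^2\le2C_1\nm{f_0},$$
and the map has Lipschitz constant at most $4C_1^2C_Q\eta_0\le1/2$. Its fixed point $f$ solves \eqref{PBE} and satisfies (1).

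Since $2C_Q\nm f_0\le(1-\vartheta)/2$, we also have
\begin{equation}\label{q}
\ell(\bar q)<1,\qquad\text{where}\quad \bar q=p+2C_Q\nm f_0\,\nu w .
\end{equation}

\subsection{Uniqueness of solutions}

Let $f+d$ be another solution with the same datum, bounded in $L^\infty_{x,v}(m)$ on $[0,T]$. Then, almost everywhere,
$$d=\cT h,\qquad h=Kd+2Q(f,d)+Q(d,d).$$
By \eqref{bounds}, $|h|\le A\nu w$ for some constant $A$.

Suppose that $d=0$ for $t<t_0$, which is true for $t_0=0$. For any $\delta>0$ we then have $|h|\le Ae^{(t-t_0)/\delta}\nu w$. So \eqref{T} with $z=1/\delta$ gives, for $t\le t_0+\delta$,
$$|d|\le\psi:=eA\Big(\phi+C\mu\int_{\R^3}|v_*|\phi_*\,dv_*\Big),\qquad \phi=\frac{\nu w}{\nu+1/\delta}.$$
As $\delta\to0$, $\int\psi\to0$. By Lemma~\ref{lem:coll} and \eqref{q} we can fix $\delta$, independently of $t_0$, so that $\ell(\bar q+q_\psi)<1$.

For $t\le t_0+\delta$, \eqref{bounds} gives $|h(t)|\le\nm{d(t)}(\bar q+q_\psi)$. By Corollary~\ref{cor:T}(a), $d=0$ up to time $t_0+\delta$. Finitely many steps cover $[0,T]$, which proves (2).

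\subsection{Continuity of solutions}

Assume that $f_0$ is continuous off $\Lambda_0$ and satisfies the boundary condition. Call a function of $(t,x,v)$, $t\ge0$, \emph{regular} if it is continuous at every point with $(x,v)\notin\fD$. Let $\cC$ be the set of regular functions that are bounded for $\nm\cdot$ on bounded time intervals and equal $f_0$ at $t=0$, off $\Lambda_0$. This set contains $e^{-\lambda_0t}f_0$ and is closed under convergence for $\nm\cdot$, locally uniform in time.

Let $g\in\cC$. For every $(x,v)$ and almost every $(y,\sigma)$, the three points $(x,v+y_i)$ lie outside $\fD$, by Lemma~\ref{lem:geo}(i). By \eqref{dom} and dominated convergence, $Kg$ and $Q(g,g)$ are regular. In the same way, $J_g$ is continuous.

Next let $h$ be regular, with $h/\nu$ bounded for $\nm\cdot$ on bounded time intervals. We claim that
\begin{equation}\label{iter}
g\longmapsto\cS_0f_0+\cT_0h+\cP g
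\end{equation}
maps $\cC$ to itself. The term $\cT_0h$ is regular by Lemma~\ref{lem:geo} and dominated convergence, and it vanishes at $t=0$. For the other two terms we distinguish the boundary conditions.
\begin{itemize}
\item For specular reflections, their sum is $e^{-\nu t}f_0(X_t,V_t)$. The rebounds depend continuously on $(x,v)$, and $f_0$ takes the same value on both sides of a rebound.
\item For Maxwellian diffusion, their sum is $e^{-\nu t}f_0(x-tv,v)$ if $t<\tau$, and $e^{-\nu\tau}\mu J_g(t-\tau,x_b)$ if $t\ge\tau$. The two expressions match at $t=\tau$, since $(x_b,v)\in\Lambda^-$ and $f_0=\mu J_{f_0}$ there.
\end{itemize}
In both cases the sum is regular and equals $f_0$ at $t=0$, which proves the claim.

The solution $f$ was obtained from three nested iterations: the map \eqref{iter}, the contraction solving \eqref{lin}, and the nonlinear contraction. Each of them converges locally uniformly in time when started from $e^{-\lambda_0t}f_0$. Taking them in this order, we see that each preserves $\cC$. Hence $f\in\cC$, which proves (3).

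\subsection{Positivity of solutions}

Assume $F_0\ge0$, and choose the representative of $f_0$ so that this holds everywhere. Let $F^\pm$ be the positive and negative parts of $F=\mu+f$, with $F^-=0$ for $t<0$. Then $F^+\le\mu+|f|$ and $F^-\le|f|$. Along the trajectories,
$$DF+\nu F=\iint BF'F'_*-F\iint Bf_* .$$
Therefore $DF^-+\nu F^-\le h$, where
$$h=\iint B\,\big[(F^+)'(F^-)'_*+(F^-)'(F^+)'_*\big]+F^-\iint B|f_*|\le\nm{F^-(t)}\,\bar q .$$

The function $F^-$ vanishes initially. It satisfies \eqref{SR} in the specular case, and $F^-\le\mu J_{F^-}$ on $\Lambda^-$ in the diffusive case. Integrating along the trajectories gives $F^-\le\cT_0h+\cP F^-$. Iterating this inequality and using Lemma~\ref{lem:E}, we get $F^-\le\cT h$. By \eqref{q} and Corollary~\ref{cor:T}(a), $F^-=0$. This proves (4) and completes the proof of both theorems. \qed

\end{document}
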